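\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\LL}{\mathbb L}
\newcommand{\bF}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Kdf}{K^{df}_{\Q}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Unimodular simplices and the value ring of motivic integration}
\author{Claude}
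\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Hrushovski and Kazhdan showed in \cite{HK1} that integration over a valued
field of residue characteristic $0$ reduces to the study of varieties over the
residue field and polyhedra over the value group. In \cite{HK2} they computed
the ring in which the integrals of bounded forms take their values, after
tensoring with $\Q$ and localizing. The difficulty of that computation lies in
the polyhedra, which are handled there by a calculus of integration by parts.
We replace this calculus by two elementary dissections. The resulting proof is
short, and it also shows that the value ring need not be localized.

Let $F$ be a Henselian field with value group $A\ne0$ and residue field $\bF$
of characteristic $0$. Let $\Vol_F$ be the category of bounded semi-algebraic
sets over $F$ with bounded volume forms (Definition \ref{vol}). Its Grothendieck
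ring is graded by dimension. Divide each class of degree $n$ by the $n$th power
of the unit annulus $U_0=\{\val x=0\}$, and tensor with $\Q$; the result is the
\emph{value ring} $\Kdf(\Vol_F)$. Varieties over $\bF$ give a ring
$\Kdf(\Var_\bF)$ in the same way, with $\Gm$ in place of $U_0$. In this ring put
\[
 \theta=[\mathbb A^1]/[\Gm],\qquad P_m=\theta^m-(\theta-1)^m\quad(m\ge1).
\]
Write $\bar A=\Q\otimes A$, and let $\Sym(\bar A)[q^{\bar A}]$ be the group ring
of $\bar A$ over the symmetric algebra of the $\Q$-vector space $\bar A$.

\begin{thm}\label{intro}
If $A$ is divisible, there is a canonical isomorphism
\[
 \Kdf(\Vol_F)\;\cong\;\Kdf(\Var_\bF)[P_m^{-1}]_{m\ge1}\otimes\Sym(A)[q^A].
\]
For any $A$, there is a canonical homomorphism from $\Kdf(\Vol_F)$ to the ring
on the right, formed with the algebraic closure $\bF^a$ and with $\bar A$.
\end{thm}

Here $q^a$ corresponds to the annulus $\{\val x=a\}$ with the form $dx$, and a
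positive $a\in\Sym^1(A)$ corresponds to $\{0\le\val x<a\}$ with the form $dx/x$.
Theorem \ref{main} gives the same statement for all effective $V$-minimal
theories, which is the generality of \cite{HK2}. The main theorem of \cite{HK2}
is its localization, Corollary \ref{original}. The version for value group
$\Z^n$, \cite[Theorem 1.1]{HK2}, is Corollary \ref{Zn}. That version has to be
read with rational exponents; see Remark \ref{roots}.

The argument of \cite{HK2} integrates one variable at a time. The fiber over a
generic value $t$ is defined over the group $A+\Z t$, which is not divisible
even when $A$ is. One must therefore keep track of divisibility conditions and
carry out inductions on denominators, first without volume forms and then with
them. We take no fibers. A cell is written as a signed sum of cones by expanding
a product of inequalities, and the cones are truncated by a single hyperplane.
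This leaves simplices and cones, which are then made unimodular (\S2). The
class of a unimodular simplex or cone can be read off directly, and counting
lattice points shows that there are no unexpected relations (\S3). In \S4 we
return to valued fields. Like \cite{HK2}, we rely there on the integration
theorem of \cite{HK1}.

Several of the ingredients are known. The closest work in method is that of
Nicaise \cite{Ni}, who computes the Grothendieck ring of arbitrary polyhedra,
without volume forms, over a divisible subgroup of $\mathbb R$. He uses a
Brianchon--Gram decomposition into cones. Bounded half-open intervals vanish in
his ring, and in ours tangent cones need not have a class; this is why we
truncate. Our expansion into cones is in the spirit of Varchenko \cite{Va} and
Lawrence \cite{La}. The reduction of lattice simplices to unimodular ones is due
to Betke and Kneser \cite{BK}; compare Barvinok \cite{Ba} for cones. Identity
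\eqref{elliott} is a form of Elliott's \cite{El}, and is obtained in \cite{HK2}
by integration. Two devices are taken from \cite{HK2}: specializing the value
group to $\Q$ in order to count points, and absorbing a volume form into an
extra coordinate. All of these are proved below.

Integration by parts also yields, in \cite{HK2}, generators for the ring of
polytopes over a non-divisible group. That result is not part of the theorem,
and we do not recover it.

\section{Dissections of polyhedra over an ordered Abelian group}

\subsection{Simplices and cones}
In \S2 and \S3, $A$ is a nonzero divisible ordered Abelian group. An
\emph{affine function} on $A^n$ has the form $w\cdot x+a$ with $w\in\Q^n$ and
$a\in A$. It is \emph{integral} if $w\in\Z^n$. A \emph{hyperplane} is the zero
set of a nonconstant affine function. A \emph{definable set} is a finite Boolean
combination of sets $\{f\ge0\}$ with $f$ affine. We write $\phi\equiv\phi'$ if
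two functions on $A^n$ agree outside finitely many hyperplanes.

The theory of such groups is complete and eliminates quantifiers, and every
definable set is a finite disjoint union of cells \cite[Chapters 1 and 3]{vdD}.
A cell either lies in a hyperplane or has the form
\begin{equation}\label{cell}
 \{x:\ g_i<x_i<h_i\ \text{ for } i=1,\dots,n\}.
\end{equation}
Here $g_i,h_i$ are affine functions of $x_1,\dots,x_{i-1}$ or are infinite, and
$g_i<h_i$ wherever the first $i-1$ conditions hold.

A function $\ell$ is \emph{proper} on $Z$ if $Z\cap\{\ell\le c\}$ is bounded for
every $c\in A$. An affine function that is proper on $Z$ is bounded below on $Z$.

\begin{defn}
Let $v\in A^n$ and $0<b\in A$. A \emph{simplex}, respectively a \emph{cone}, is
a set
\[
 v+\Big\{\sum_{i=0}^n y_ip_i:\ y_i\in A^{\ge0},\ \sum y_i=b\Big\},
 \qquad\text{resp.}\qquad
 v+\Big\{\sum_{i=1}^n y_ip_i:\ y_i\in A^{\ge0}\Big\},
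\]
where the $p_i\in\Z^n$ are affinely, respectively linearly, independent. The
\emph{index} of this presentation is $|\det(p_1-p_0,\dots,p_n-p_0)|$,
respectively $|\det(p_1,\dots,p_n)|$. It is \emph{unimodular} if the index is $1$.
\end{defn}

Allowing $p_i\in\Q^n$ gives the same sets, since we can multiply the $p_i$ by a
common denominator and divide $b$ by it. An affine function is proper on a cone
exactly when its linear part is positive on every $p_i$.

\subsection{Truncation of cells}

\begin{lem}\label{truncate}
Let $n\ge1$, and let $\ell$ be an integral affine function, proper on a definable
set $Z\subseteq A^n$. Then $\one_Z\equiv\sum\pm\one_{S}$, a finite sum in which
each $S$ is a simplex or a cone on which $\ell$ is proper.
\end{lem}

\begin{proof}
After a change of coordinates in $\GL_n(\Z)$ we have $\ell=mx_1+a$ with $m\ge0$.
We may assume that $Z$ is a cell \eqref{cell}. By properness all $g_i,h_i$ are
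finite, except that $h_1=\infty$ is possible when $m>0$. We have
\[
 \one_Z=\prod_{i=1}^n\big(\one_{x_i>g_i}-\one_{x_i\ge h_i}\big).
\]
Expanding the product gives $\one_Z\equiv\sum\pm\one_K$, where each $K$ is defined
by inequalities $x_i\ge f_i$ $(1\le i\le n)$, with $f_i$ one of the finite
functions $g_i,h_i$. Solve the triangular system $y_i=x_i-f_i$ for $x$. This
shows that $K=v+\{\sum y_ip_i:y_i\ge0\}$, where the first nonzero coordinate of
$p_i\in\Q^n$ is the $i$th, and equals $1$.

Choose a rational linear form $\eta$ in $x_2,\dots,x_n$ that is positive on all
the vectors $p_2,\dots,p_n$ that occur; rapidly decreasing positive coefficients
will do. Put $\epsilon=1$ if $h_1$ is finite and $\epsilon=-1$ otherwise, and let
$\xi=\eta+\epsilon Nx_1$. For a large integer $N$, we have $\epsilon\xi(p_1)>0$
for every $K$, and $\xi$ is bounded above on $Z$. The latter is clear if
$\epsilon=1$, as $Z$ is then bounded. If $\epsilon=-1$ it holds because $x_1$ is
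bounded below on $Z$, and by \eqref{cell} every coordinate lies between two
affine functions of $x_1$.

Take $c\in A$ larger than the values of $\xi$ on $Z$ and at the vertices $v$.
Multiplication by $\one_{\xi\le c}$ does not change $\one_Z$. If the $p_i$ are
rescaled so that $|\xi(p_i)|=1$, it replaces $K$ by
\[
 v+\Big\{\sum y_ip_i:\ y_i\ge0,\ \ \epsilon y_1+y_2+\dots+y_n\le b\Big\},
 \qquad b=c-\xi(v)>0.
\]
If $\epsilon=1$, this is a simplex. If $\epsilon=-1$, drop the condition
$y_1\ge0$. We obtain the cone with vertex $v-bp_1$ and generators
$p_1,p_1+p_2,\dots,p_1+p_n$. These have positive first coordinate, so $\ell$ is
proper on it. The part that was added is, up to a hyperplane, the part where
$y_1\le0$, and this is a simplex.
\end{proof}

\subsection{Reduction of the index}

\begin{lem}\label{index}
In Lemma \ref{truncate}, the simplices and cones can be taken unimodular.
\end{lem}

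\begin{proof}
Let $S$ be one of them, of index $d>1$; we may take $v=0$. There is a vector
$p=\sum\lambda_ip_i\in\Z^n$ with the $\lambda_i$ not all integers, and with
$\sum\lambda_i=1$ in the case of a simplex. Replace the $\lambda_i$ by their
fractional parts. In the case of a simplex, these add up to an integer $k\ge1$
and more than $k$ of them are nonzero; subtract $1$ from $k-1$ of the nonzero
ones, to restore the sum $1$. In both cases we now have $p\in\Z^n$, all
$|\lambda_i|<1$, and some $\lambda_i>0$.

For $\lambda_j\ne0$, let $S_j$ be obtained from $S$ by replacing $p_j$ with $p$.
Its index is $|\lambda_j|d<d$. If $S$ is a cone then all $\lambda_i\ge0$, so
$\ell$ is still proper on $S_j$. By induction on $d$, it suffices to show that
\begin{equation}\label{signed}
 \one_S\equiv\sum_{\lambda_j\ne0}\sgn(\lambda_j)\,\one_{S_j}.
\end{equation}
Write $x\in A^n$ as $\sum y_ip_i$, with $\sum y_i=b$ in the case of a simplex.
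Then $x=tp+\sum(y_i-t\lambda_i)p_i$ for every $t\in A$. Consider the interval
\[
 J=\{t\in A:\ t\ge0\ \text{ and }\ t\lambda_i\le y_i\ \text{ for all }i\}.
\]
We have $x\in S$ iff $0\in J$, and $x\in S_j$ iff $y_j/\lambda_j\in J$. The
$y_j/\lambda_j$ with $\lambda_j>0$ are the upper bounds defining $J$. Those with
$\lambda_j<0$, together with $0$, are the lower bounds. For $x$ outside finitely
many hyperplanes all these bounds are distinct. Then $J$ contains exactly one
bound of each kind if it is nonempty, and none otherwise. This is \eqref{signed}.
\end{proof}

\section{The Grothendieck ring of weighted polyhedra}

\subsection{Weighted sets}
An \emph{integral embedding} $A^k\to A^n$ is a map $x\mapsto Mx+v$, where
$v\in A^n$ and the columns of $M$ are part of a basis of $\Z^n$.

\begin{defn}
$R_A$ is the $\Q$-vector space generated by symbols $[Z,\ell]$, where
$Z\subseteq A^n$ is definable, $n\ge0$, and the \emph{weight} $\ell$ is an
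integral affine function proper on $Z$. The relations are:
\begin{itemize}
\item[(R1)] $[Z\cup Z',\ell]=[Z,\ell]+[Z',\ell]$ if $Z,Z'$ are disjoint;
\item[(R2)] $[gZ,\ell']=[Z,\ell]$ if $g$ is an integral embedding and
$\ell'\circ g=\ell$ on $Z$.
\end{itemize}
The product $[Z,\ell]\,[Z',\ell']=[Z\times Z',\ \ell(x)+\ell'(x')]$ makes $R_A$ a
commutative $\Q$-algebra.
\end{defn}

By (R1), for fixed $\ell$, a linear relation among indicator functions gives the
same relation among classes. For $a\in A$, $0<b\in A$ and $m\ge1$, put
\[
 q^a=[A^0,a],\qquad \iota(b)=\big[\,[0,b),\,0\,\big],\qquad
 \theta_m=\big[\,[0,\infty),\,mx\,\big],\qquad\theta=\theta_1.
\]
Then $q^0=1$ and $[Z,\ell+a]=q^a[Z,\ell]$. By translation,
$\iota(b+b')=\iota(b)+\iota(b')$, so $\iota$ extends to a $\Q$-linear map on $A$.
We obtain a homomorphism
\[
 \psi:\Sym(A)[q^A][\theta]\to R_A,
\]
where on the left $\theta$ is an indeterminate. We also write $\iota(a)$ for $a$
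viewed in $\Sym^1(A)$, and $P_m=\theta^m-(\theta-1)^m$ as before.

\subsection{Rays}

\begin{lem}\label{rays}
Each $P_m$ is invertible in $R_A$, and $\theta_m=\theta^m/P_m$.
\end{lem}

\begin{proof}
Give the quadrant $x,y\ge0$ the weight $mx+y$. It is the union of two unimodular
cones, which meet in the diagonal ray. Hence
\begin{equation}\label{elliott}
 \theta_m\theta=\theta_{m+1}(\theta_m+\theta-1).
\end{equation}
Since $P_1=1$ and $P_{m+1}=\theta^m+(\theta-1)P_m$, multiplying \eqref{elliott}
by $P_m$ shows inductively that $P_m\theta_m=\theta^m$. Thus $P_m$ divides
$\theta^m$ in $R_A$. As these two polynomials are coprime in $\Q[\theta]$, $P_m$
is a unit.
\end{proof}

\subsection{Generators}

\begin{lem}\label{generators}
The elements $q^a$, $\iota(b)$ and $\theta_m$ generate the $\Q$-algebra $R_A$.
\end{lem}

\begin{proof}
Let $R'$ be the subalgebra they generate. We show that $[Z,\ell]\in R'$ for
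$Z\subseteq A^n$ by induction on $n$, the case $n=0$ being trivial. As $A$ is
divisible, any hyperplane has an equation $w\cdot x=a$ with $w\in\Z^n$ primitive.
So it is the image of an integral embedding of $A^{n-1}$, and by induction its
subsets have classes in $R'$. By Lemmas \ref{truncate} and \ref{index}, we may
therefore assume that $Z$ is a unimodular cone or simplex.

A unimodular cone has class $q^{\ell(v)}\theta_{m_1}\cdots\theta_{m_n}$, where
$m_i>0$ is the value of the linear part of $\ell$ on $p_i$.

For a unimodular simplex, place the origin at a vertex where $\ell$ is smallest,
and use the edges at that vertex as axes. After removing a factor $q^a$, we have
\[
 Z=\Delta_n=\{x:\ x_i\ge0,\ \textstyle\sum x_i\le b\},\qquad
 \ell=\sum w_ix_i,\quad w_i\ge0.
\]
Suppose $\ell=0$. Taking partial sums carries $\Delta_n$ to
$\{0\le x_1\le\dots\le x_n\le b\}$. The $n!$ permuted copies of this set tile the
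cube $[0,b)^n$, up to hyperplanes. So $n!\,[\Delta_n,0]-\iota(b)^n\in R'$.

Otherwise we may assume $w_n=m>0$. Write $x=(x',x_n)$, and let
$h(x')=b-\sum_{i<n}x_i$. Then
\[
 \Delta_n=\{x'\in\Delta_{n-1},\ x_n\ge0\}\setminus
          \{x'\in\Delta_{n-1},\ x_n>h(x')\}.
\]
The first set is the product of $\Delta_{n-1}$ with a closed ray. The integral
shear $x_n\mapsto x_n-h(x')$ takes the second to the product of $\Delta_{n-1}$
with an open ray. Hence
\[
 [\Delta_n,\ell]=\theta_m\,[\Delta_{n-1},\ell(x',0)]
   -(\theta_m-1)\,[\Delta_{n-1},\ell(x',h(x'))],
\]
which lies in $R'$ by induction.
\end{proof}

\subsection{Relations}

\begin{lem}\label{injective}
The homomorphism $\psi$ is injective.
\end{lem}

\begin{proof}
Suppose $\psi(H)=0$ with $H\ne0$. Write $H$ as a polynomial in $\theta$ and
finitely many elements $q^c$ and $\iota(b)$, $b>0$. Then $\psi(H)$ is a linear
combination of classes of products of intervals, and it vanishes because of
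finitely many instances of (R1) and (R2). Fix a formula for each set involved.
Choose $\Q$-linearly independent $a_1,\dots,a_r\in A$ whose integer span contains
all constants occurring in these formulas, weights and embeddings.

Consider the assertion that the elements $b$ are positive, that the weights are
proper, and that the relations used are instances of (R1) and (R2). It is a
first-order property of $a=(a_1,\dots,a_r)$. By quantifier elimination and the
independence of the $a_i$, it follows from finitely many strict inequalities
$k\cdot a>0$, $k\in\Z^r$, which are true in $A$. By completeness, these define a
nonempty open cone $C\subseteq\Q^r$.

Substitute any $\nu\in C\cap\Z^r$ for $a$. We obtain relations among weighted
sets over $\Q$, in which all weights and embeddings have integer coefficients
and integer constant terms. Such relations are respected by the series
\[
 \sum_{x\in Z\cap\Z^n}z^{\ell(x)}\ \in\ \Q((z)),
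\]
which is defined by properness and is multiplicative in $(Z,\ell)$. Write
$H=\sum_\alpha H_\alpha(\iota(a_1),\dots,\iota(a_r),\theta)\,q^{\alpha\cdot a}$,
with finitely many $\alpha\in\Z^r$ and nonzero polynomials $H_\alpha$. We
conclude that
\begin{equation}\label{count}
 \sum_\alpha H_\alpha\Big(\nu,\frac1{1-z}\Big)\,z^{\alpha\cdot\nu}=0
 \qquad\text{for all }\nu\in C\cap\Z^r.
\end{equation}

Let $d$ bound the degrees of the $H_\alpha$ in $\theta$. Since $C\cap\Z^r$ is
Zariski dense, we can choose $\nu$ so that every $H_\alpha(\nu,\theta)$ is nonzero
and any two of the integers $\alpha\cdot\nu$ differ by more than $d$. Multiply
\eqref{count} by $(1-z)^d$. The term indexed by $\alpha$ becomes
$z^{\alpha\cdot\nu}$ times a nonzero polynomial of degree at most $d$. No two of
these terms share a power of $z$, a contradiction.
\end{proof}

\begin{prop}\label{ring}
$\psi$ induces an isomorphism $\Sym(A)[q^A][\theta][P_m^{-1}]_{m\ge1}\cong R_A$.
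\end{prop}

\begin{proof}
By Lemma \ref{rays}, $\psi$ extends to the localization, and the image of the
extension contains every $\theta_m$. It is surjective by Lemma \ref{generators}
and injective by Lemma \ref{injective}.
\end{proof}

\section{Volume forms over valued fields}

\subsection{The categories}
Let $T$ be an effective $V$-minimal theory in the sense of \cite{HK1}, with field
sort $\VF$, valuation ring $\mathcal O$, maximal ideal $\mathcal M$, value group
$\Gamma$, and quotient map $\rv:\VF^*\to\RV=\VF^*/(1+\mathcal M)$. Let $F$ be the
field of definable elements of $\VF$, with residue field $\bF$ and value group
$A\ne0$. The basic example is the theory of algebraically closed valued fields
over a Henselian field $F$, for which $\Vol_T$ below is $\Vol_F$.

A subset of an affine variety is \emph{bounded} if the valuations of its
coordinates are bounded below. A subset of an arbitrary variety is bounded if it
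is a finite union of bounded subsets of affine open sets; any finite affine cover
can be used here \cite[\S6.1]{Se}. A form is bounded if its graph is.

\begin{defn}[\cite{HK2}]\label{vol}
An object of $\Vol_T[n]$ is a bounded definable subset $X$ of a smooth
$n$-dimensional $F$-variety, with a bounded definable volume form $\omega$ on $X$.
Volume forms are understood to be generically nonzero, and sets of dimension $<n$
are ignored. A morphism $(X,\omega)\to(X',\omega')$ is a definable bijection $g$
with $\val(g^*\omega'/\omega)=0$.
\end{defn}

Let $\Var_\bF[n]$ be the category of $\bF$-varieties of dimension $\le n$. We
write $K_+$ for Grothendieck semirings, graded by $n$, and indicate the degree of
a class by a subscript. The \emph{dimension-free part} of a graded semiring $S$,
relative to $e\in S_1$, is $S[e^{-1}]_0$; equivalently, it is the quotient of $S$
by $e=1$. Taking $e=[U_0,dx]_1$, respectively $e=[\Gm]_1$, and then adjoining
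negatives and tensoring with $\Q$, we get $\Kdf(\Vol_T)$ and $\Kdf(\Var_\bF)$.

\subsection{The integration theorem}
In this subsection and the next, $A$ is divisible. We recall two larger categories
from \cite[\S1.7]{HK1}. The objects of $\mu\VF[n]$ are definable sets $X$ with a
finite-to-one map $h:X\to\VF^n$ and a form $c\,h^*dx$, of which only the definable
function $\val c:X\to\Gamma$ is specified. No boundedness is required, and
morphisms are as above. Since $\Vol_T[n]$ is a full subcategory closed under
definable subsets, $K_+(\Vol_T)$ is a subsemiring of $K_+(\mu\VF)$.

The objects of $\mu\Gamma[n]$ are pairs $(Z,\ell)$, with $Z\subseteq\Gamma^n$
definable and $\ell:Z\to\Gamma$ any definable function. (In \cite{HK1} one records
$\ell-\sum x_i$.) Morphisms are bijections that preserve $\ell$ and lie piecewise
in $\GL_n(\Z)\ltimes A^n$. We identify $Z$ with its set of $A$-points.

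The \emph{lift} of $(Z,\ell)$ is $\val^{-1}(Z)\subseteq\VF^n$ with the form
$c\,dx/(x_1\cdots x_n)$, where $\val c=\ell(\val x)$. To lift a variety
$W\in\Var_\bF[n]$, stratify it so that each stratum lies in the special fiber of a
smooth affine scheme over $\mathcal O_F$, of relative dimension $n$, with a
nowhere vanishing $n$-form. Then take the $\mathcal O$-points reducing into the
stratum, with that form.

Because $A$ is divisible, the generalized varieties of \cite{HK1} are ordinary
ones, and the results we need read as follows. They are Theorem 1.2 of \cite{HK1},
the bounded case of its Theorem 8.29, and the description of definable subsets of
$\RV^m$ in its \S3 and \S10.

\begin{thm}[\cite{HK1}]\label{HK}\leavevmode
\begin{enumerate}
\item Lifting induces a surjective homomorphism of graded semirings
\[
 \LL:K_+(\Var_\bF)\otimes_{\mathbb N}K_+(\mu\Gamma)\to K_+(\mu\VF).
\]
Its kernel is the congruence generated by
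\[
 [\Gm]_1\otimes1\sim1\otimes[\{0\},x]_1,\qquad
 [\mathrm{pt}]_1\otimes1\sim1\otimes[(0,\infty),x]_1 .
\]
\item If $h:X\to\VF^n$ is definable and finite-to-one with bounded image, then
$(X,h^*dx)$ is isomorphic to $(\{(x,u):\rv(x)=g(u)\},dx)$, for some definable
$U\subseteq\RV^m$ and finite-to-one $g:U\to\RV^n$ with all $\val g_j$ bounded
below.
\item A definable $U\subseteq\RV^m$ is a finite disjoint union of pieces, each of
which becomes a product $W\times\val^{-1}(Z)$, with $W\subseteq\Gm^{m-k}$ and
$Z\subseteq\Gamma^k$, after a monomial change of coordinates with coefficients in
$\rv(F^*)$. If $\sum_j\val g_j$ is given on such a piece by a function $\ell$ on
$Z$, the piece contributes $\LL([W]_{n-k}\otimes[Z,\ell]_k)$ to the class in (2).
\end{enumerate}
\end{thm}

In \cite{HK2} a variant of (1) is used, in which the only weight allowed is
$\sum x_i$. Forey and Yin \cite[\S1]{FY} point out that the surjectivity asserted
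for that variant in \cite[Proposition 10.10(2)]{HK1} fails. We do not use it; the
next lemma takes its place.

\subsection{Bounded forms}
Call $(Z,\ell)\in\mu\Gamma[n]$ \emph{tame} if $\ell$ is proper on $Z$ and is
piecewise an integral affine function. The dimension-free $\Q$-algebra of tame
pairs, relative to $[\{0\},x]_1$, is $R_A$. Let $M\subseteq K_+(\mu\VF)$ be the
subsemiring generated by the lifts of varieties and of tame pairs.

\begin{lem}\label{bounded}
$[U_0,dx]\cdot K_+(\Vol_T)\ \subseteq\ M\ \subseteq\ K_+(\Vol_T)$.
\end{lem}

\begin{proof}
Lifts of varieties are bounded by construction. For a tame pair, we may assume
that $Z$ is a convex cell and that $\ell$ has linear part $w\in\Z^n$ and constant
term $\val c$, with $c\in F$. By properness, $w$ is positive on the nonzero vectors
of the recession cone $\sigma$ of $Z$. Take a smooth toric variety whose fan
subdivides $\sigma$ \cite[\S2.6]{Fu}. Since $Z$ lies within bounded distance of
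$\sigma$, the set $\val^{-1}(Z)$ is bounded in this variety. The form
$c\,x^w dx/(x_1\cdots x_n)$ has order $w\cdot u-1\ge0$ along the divisor attached
to a primitive ray generator $u$. So it is regular, and hence bounded on
$\val^{-1}(Z)$. This proves the second inclusion.

Now let $(X,\omega)\in\Vol_T[n]$. Cover the ambient variety by affine open sets
with \'etale coordinates. After cutting $X$, we may assume $\omega=c\,f^*dx$, with
$f$ \'etale, $c\ne0$, and both $f$ and $c$ bounded on $X$. The map
$h(x,t)=(f(x),c(x)t)$ on $X\times U_0$ is finite-to-one with bounded image, and it
pulls the standard form back to $\omega\wedge dt$. Apply Theorem \ref{HK}(2) to
$h$, and then (3) to the graph of the resulting map $g$.

On each piece $W\times\val^{-1}(Z)$ the $g_j$ are monomials, so the $\val g_j$ are
integral affine functions on $Z\subseteq\Gamma^k$. Their linear parts span $\Q^k$,
for otherwise $g$ would be constant on the orbits of a one-parameter subgroup of
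$\Gm^k$. These functions are bounded below. So wherever their sum $\ell$ is bounded
above, each of them is bounded, and hence so are the coordinates on $Z$. Thus
$(Z,\ell)$ is tame, and the class of $X\times U_0$ lies in $M$.
\end{proof}

\begin{prop}\label{tensor}
Lifting induces an isomorphism
$\Kdf(\Var_\bF)\otimes_{\Q[\theta]}R_A\cong\Kdf(\Vol_T)$.
\end{prop}

\begin{proof}
By Lemma \ref{bounded}, $M$ and $K_+(\Vol_T)$ agree once $[U_0,dx]$ is inverted, so
it suffices to describe $M$. By Theorem \ref{HK}(1), two sums of products
$[W]\otimes[Z,\ell]$ of nonempty sets have the same lift exactly when they are
joined by a chain of the following moves:
\begin{itemize}
\item cutting, pasting, or applying an isomorphism in either factor;
\item exchanging a factor $\Gm$ with $(\{0\},x)$, or a factor $\mathrm{pt}$ with
$((0,\infty),x)$.
\end{itemize}
Tameness is invariant under isomorphism. A disjoint union of two pairs is tame iff
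both are, and a pair is tame iff its product with $(\{0\},x)$ or with
$((0,\infty),x)$ is. So a chain that starts from tame pairs involves only tame
pairs. Hence $M$ is the tensor product of $K_+(\Var_\bF)$ with the semiring of tame
pairs, modulo the same two relations. On passing to dimension-free $\Q$-algebras,
the first relation becomes $1=1$, and the second identifies the elements
$\theta-1$ of the two factors.
\end{proof}

\subsection{The value ring}
We now allow any $A\ne0$, and put $\bar A=\Q\otimes A$.

\begin{thm}\label{main}
Let $T$ be an effective $V$-minimal theory. There is a canonical homomorphism
\[
 \Kdf(\Vol_T)\to\Kdf(\Var_{\bF^a})[P_m^{-1}]_{m\ge1}\otimes\Sym(\bar A)[q^{\bar A}].
\]
If $A$ is divisible, lifting induces an isomorphism
\[
 \Kdf(\Vol_T)\cong\Kdf(\Var_{\bF})[P_m^{-1}]_{m\ge1}\otimes\Sym(A)[q^{A}].
\]
\end{thm}

\begin{proof}
For divisible $A$, substitute Proposition \ref{ring} into Proposition
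\ref{tensor}. In general, let $T^a$ be obtained from $T$ by naming the elements of
the algebraic closure $F^a$. It is $V$-minimal, since the axioms allow parameters
from $\VF$. It is effective, since by the effectivity of $T$ any ball with finitely
many conjugates contains a point of $F^a$. Its definable elements form the field
$F^a$, with residue field $\bF^a$ and value group $\bar A$. Compose the base change
$\Kdf(\Vol_T)\to\Kdf(\Vol_{T^a})$ with the isomorphism for $T^a$.
\end{proof}

Following \cite{HK2}, write $\dot q^{-1}=1-\theta^{-1}$. Then
$P_m=\theta^m(1-\dot q^{-m})$, and localizing Theorem \ref{main} gives the main
theorem of that paper.

\begin{cor}\label{original}
Let $0<a_0\in\bar A$. There is a canonical homomorphism from $\Kdf(\Vol_T)$ to
\[
 \Kdf(\Var_{\bF^a})[\theta^{-1},(1-\dot q^{-m})^{-1}]_{m\ge1}\otimes
 \Sym(\bar A)[q^{\bar A}][(1-q^{ma_0})^{-1}]_{m\ge1}.
\]
If $A$ is divisible, then $\Kdf(\Vol_T)[\theta^{-1},(1-q^{ma_0})^{-1}]_{m\ge1}$ is
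canonically isomorphic to this ring with $\bF$ in place of $\bF^a$. \qed
\end{cor}

\subsection{Higher dimensional local fields}
Let $F$ be a valued field of residue characteristic $0$ whose value group has a
basis $\gamma_1,\dots,\gamma_n>0$, and fix $\pi_i\in F$ with $\val\pi_i=\gamma_i$.
Define
\[
 L_F:\Kdf(\Var_\bF)[t_1,\dots,t_n,q_1,\dots,q_n]\to\Kdf(\Vol_F)
\]
by lifting varieties, sending $t_i$ to the class of
$(\{0\le\val x<\gamma_i\},dx/x)$, and sending $q_i$ to the class of
$(\{\val x=\gamma_i\},dx)$.

\begin{cor}\label{Zn}
There is a homomorphism
\[
 I_F:\Kdf(\Vol_F)\to
 \Kdf(\Var_\bF)[P_m^{-1}]_{m\ge1}[t_1,\dots,t_n][q_1^{\Q},\dots,q_n^{\Q}]
\]
such that $I_FL_F$ is the natural map. It depends only on the $\pi_i$. After
extension of scalars to $\bF^a$ it is the canonical homomorphism of Theorem
\ref{main}, and is independent of them.
\end{cor}

\begin{proof}
Adjoin to the Henselization of $F$ a compatible system of roots of each $\pi_i$.
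The resulting field is unique up to isomorphism over $F$, and has residue field
$\bF$ and value group $\Q^n$. Compose base change to this field with the
isomorphism of Theorem \ref{main}. The classes $L_F(t_i)$ and $L_F(q_i)$ are the
lifts of $\iota(\gamma_i)$ and $q^{\gamma_i}$.
\end{proof}

\begin{rem}\label{roots}
The target in \cite[Theorem 1.1]{HK2} is printed with integral powers of the $q_i$
only. Fractional powers appear in the general theorem of that paper, and they
cannot be avoided. Let $\gamma=\gamma_1$, $\pi=\pi_1$, and let $u,v\in\Kdf(\Vol_F)$
be the classes of the closed and open balls of valuative radius $\gamma/2$. We
claim that
\[
 (u-v)^2=q_1e^2,\qquad uv=q_1\theta(\theta-1),
\]
where $e$ is the class of $(\{\val x=\gamma/2\},dx/x)$. The first identity holds
because $\pi/xy$ is a unit when $\val x=\val y=\gamma/2$. For the second, consider
the region $\{s\ge0,\ t>\gamma/2,\ s+t>\gamma\}$ in $\Gamma^2$. Removing either of
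the quadrants $\{s\ge\gamma/2,\ t>\gamma/2\}$ and $\{s\ge0,\ t>\gamma\}$ leaves a
strip. The map $(x,y)\mapsto(x^2y/\pi,\pi/x)$ has Jacobian $1$ and takes the
preimage of the first strip under $\val$ to that of the second. So the preimages of
the two quadrants have the same class.

A ring retraction onto the polynomial ring, with the localizations of Corollary
\ref{original}, could be composed with the virtual Poincar\'e polynomial. This
would give a homomorphism to a field $E(t_1,\dots,t_n,q_1,\dots,q_n)$ that fixes
$q_1$ and sends $\theta$ into $E\setminus\{0,1\}$. By the parity of the order in
$q_1$, the first identity forces $u$ and $v$ to have the same image, and the second
is then impossible.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba} A. Barvinok, A polynomial time algorithm for counting integral points
in polyhedra when the dimension is fixed, Math. Oper. Res. 19 (1994), 769--779.

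\bibitem{BK} U. Betke, M. Kneser, Zerlegungen und Bewertungen von Gitterpolytopen,
J. Reine Angew. Math. 358 (1985), 202--208.

\bibitem{vdD} L. van den Dries, Tame topology and o-minimal structures, London
Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{El} E. B. Elliott, On linear homogeneous Diophantine equations, Quart. J.
Pure Appl. Math. 34 (1903), 348--377.

\bibitem{FY} A. Forey, Y. Yin, Bounded integral and motivic Milnor fiber,
arXiv:1910.12764.

\bibitem{Fu} W. Fulton, Introduction to toric varieties, Annals of Mathematics
Studies 131, Princeton University Press, 1993.

\bibitem{HK1} E. Hrushovski, D. Kazhdan, Integration in valued fields, in:
Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006,
261--405; arXiv:math/0510133.

\bibitem{HK2} E. Hrushovski, D. Kazhdan, The value ring of geometric motivic
integration, and the Iwahori Hecke algebra of $SL_2$ (with an appendix by N. Avni),
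Geom. Funct. Anal. 17 (2008), 1924--1967; arXiv:math/0609115.

\bibitem{La} J. Lawrence, Polytope volume computation, Math. Comp. 57 (1991),
259--271.

\bibitem{Ni} J. Nicaise, Grothendieck rings of polytopes and non-archimedean
semi-algebraic sets, arXiv:2402.11699.

\bibitem{Se} J.-P. Serre, Lectures on the Mordell--Weil theorem, Aspects of
Mathematics E15, Vieweg, 1989.

\bibitem{Va} A. N. Varchenko, Combinatorics and topology of the disposition of
affine hyperplanes in real space, Funct. Anal. Appl. 21 (1987), 9--19.

\end{thebibliography}
\end{document}
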